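# The Cost of Keeping Every Bundle Liquid in a Bounded-Loss Market

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how much a market maker over $N$ outcomes must be prepared to lose in order to keep bundles of securities liquid. Chen and Pennock solved this problem for single securities. When every bundle must have liquidity $\rho$, we prove that the least worst-case loss is $\rho\left(\frac14\ln\frac N2+\frac18-o(1)\right)$. An explicit utility-based market maker attains this value asymptotically and is within $\rho/48$ of optimal for every $N$. For four outcomes we find the optimum exactly. For bundles of at most $k\le N/2$ securities we determine it to within $\rho/2$. Equivalently, we find the best smoothing of the maximum function in the infinity norm up to a vanishing additive error, and we settle the first dimension left open by Samakhoana and Grimmer.

## 1 Introduction

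A prediction market lists one security for each outcome, but traders often hold opinions about groups of outcomes. Someone who expects a party to win an election buys all of that party's candidates at once. Such a trader cares how quickly the price of the whole bundle responds to the order.

An automated market maker can slow this response, at the risk of a larger loss. Chen and Pennock [2007, Theorem 9] quantify the tradeoff for single securities. If the cost function is symmetric and twice differentiable and each security has liquidity at least $\rho$, the minimum worst-case loss is $\rho(N-1)^2/(2N^2)$. The quadratic scoring rule attains this bound, but its liquidity for a bundle of half the outcomes is only about $4\rho/N$. The logarithmic market scoring rule (LMSR) of Hanson [2003] keeps every bundle liquid, with loss $\frac\rho4\ln N$. We ask for the best possible loss, without assuming symmetry or second derivatives.

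In Section 3, we construct a utility-based market maker that keeps every bundle liquid with loss $\rho\left(\frac14\ln\frac N2+\frac18\right)$. In Section 4, we prove our main result: no market maker improves on this by more than $\rho/48$, and the possible improvement tends to zero as $N$ grows. In Section 5, we solve the four-outcome problem exactly. In Section 6, we treat bundles of bounded size, covering the range between single securities and arbitrary events. Section 7 lists what remains open. Complete proofs are in the Appendix.

## 2 Background

### 2.1 Cost Functions and Bundle Liquidity

A *cost function* is a convex, nondecreasing function $C:\mathbb R^N\to\mathbb R$ with $C(q+a\mathbf 1)=C(q)+a$. Changing the outstanding quantities from $q$ to $q'$ costs $C(q')-C(q)$, and the prices are $p=\nabla C(q)$. The *worst-case loss* is
$$\sup_q\left(\max_i q_i-C(q)\right)+C(0).$$
A *bundle* is a set $S$ of outcomes, with indicator vector $\mathbf 1_S$.

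**Definition 1.** *A function $C$ has liquidity at least $\rho$ for $S$ if*
$$C(q+t\mathbf 1_S)+C(q-t\mathbf 1_S)-2C(q)\le t^2/\rho\qquad\text{for all }q,t.$$

For smooth $C$ and $S=\{i\}$, this is Chen and Pennock's condition $\partial p_i/\partial q_i\le1/\rho$.

Let $L_k(N)$ be the infimum of the loss over cost functions with liquidity at least $1$ for all bundles of size at most $k$. The rescaling $\rho\,C(q/\rho)$ multiplies both liquidity and loss by $\rho$. A bundle and its complement have the same liquidity, so $k\ge\lfloor N/2\rfloor$ covers all bundles. In that case we write $L(N)$.

### 2.2 Earlier Bounds

Abernethy et al. [2013] bound the loss from below using a Euclidean notion of market depth. For a complete market, their bound does not grow with $N$.

The closest work is that of Samakhoana and Grimmer [2025]. They study the least uniform distance $\delta^\star(N)$ between $\max_iq_i$ and a convex function that is $1$-smooth in the infinity norm. Such functions are exactly the finite-loss cost functions with liquidity $4$ for all bundles (see Appendix A.3). Centering the error gives $\delta^\star(N)=2L(N)$.

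Improving on Epasto et al. [2020], they prove a lower bound on $L(N)$ that is asymptotic to $0.2036\ldots\ln N$ and never exceeds that quantity. They also show that $L(N)<\frac14\ln N$, that $L(2)=1/8$ and that $L(3)=2/9$. They leave $N\ge4$ open.

The leading coefficient $\frac14$ can in fact be extracted from the regret lower bound of Cesa-Bianchi et al. [1997], by using centered losses. That argument leaves an error of $o(\ln N)$. We reduce the error to $o(1)$.

## 3 A Utility-Based Market Maker for Bundles

We take $\rho=4$, the liquidity of the LMSR with parameter $1$. Define a utility for wealth $m\ge0$ by
$$u(m)=\begin{cases}\frac12e^{1/2-(\sqrt2-\sqrt m)^2}-1,&0\le m\le\frac12,\\[2pt]-\frac12e^{1/2-m},&m\ge\frac12.\end{cases}$$
Let $C^\circ(q)$ be the least $c\ge\max_iq_i$ with $\sum_ju(c-q_j)\ge-1$. This market maker has uniform beliefs and holds its expected utility constant until some price reaches $1$.

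**Theorem 1.** *The utility $u$ is increasing and concave. The cost function $C^\circ$ has liquidity at least $4$ for every bundle, and its worst-case loss is at most $\ln\frac N2+\frac12$.*

The cost function is explicit. Let $q_i$ be a largest coordinate and put $d=q_i-\ln\sum_{j\ne i}e^{q_j}$. Then
$$C^\circ(q)=\begin{cases}\ln\sum_je^{q_j}-\ln2+\frac12,&d\le0,\\ q_i+(2-d)^2/8,&0\le d\le2,\\ q_i,&d\ge2.\end{cases}\tag{1}$$

The market maker follows the LMSR while all prices are below $1/2$. Beyond that point, the leading price rises linearly. The saving is possible because the LMSR is more liquid than required whenever no bundle has price $1/2$. The same phenomenon underlies the refinement of Pinsker's inequality by Ordentlich and Weinberger [2005].

## 4 Liquidity and Minimum Loss

### 4.1 A Bound for Every Number of Outcomes

**Theorem 2.** *For every $N\ge2$,*
$$\frac14\ln\frac N2+\frac5{48}\le L(N)\le\frac14\ln\frac N2+\frac18.$$

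The two sides differ by $1/48$. The lower bound exceeds that of Samakhoana and Grimmer for every $N\ge5$. We prove it by a maximum principle in price space, trading the bundle whose price is closest to $1/2$.

### 4.2 The Optimal Loss Theorem

**Theorem 3** (Optimal Loss Theorem)**.** *As $N\to\infty$,*
$$L(N)=\frac14\ln\frac N2+\frac18-O\!\left((\ln N)^{-1/12}\right).$$

Thus the utility-based market maker of Section 3 is asymptotically optimal among all cost functions, including the additive constant. The LMSR loses $\rho\left(\frac14\ln2-\frac18+o(1)\right)$ more than necessary. In the language of smoothing, $\delta^\star(N)=\frac12\ln\frac N2+\frac14-o(1)$.

The proof tests the market maker against a martingale of prices, a use of strong convexity that goes back to Pisier [1975]. In our martingale, outcomes become likely one at a time. The many unlikely outcomes can then be used to form bundles whose price is almost exactly $1/2$.

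## 5 Markets with Four Outcomes

For $N\le3$, every nontrivial bundle is a single security or the complement of one. Four outcomes are therefore the first case beyond Chen and Pennock's theorem.

**Theorem 4.** *Let $\theta=\frac{72}{\sqrt5}\arccos\frac23-27=0.08188\ldots$. Then*
$$L(4)=\frac9{32}+\frac{3\theta}{16}-\frac{13\theta^2}{96}=0.29569\ldots$$

Hence $\delta^\star(4)=0.59139\ldots$, and the lower bound $9/16$ of Samakhoana and Grimmer is not tight.

We prove Theorem 4 by solving a free boundary problem. The extremal trades keep the two middle outcomes tied. They switch between the leading outcome alone and the bundle of the first and last outcomes. Working with ordered coordinates and reflection at ties is an idea from prediction with expert advice [Drenska and Kohn, 2020; Bayraktar et al., 2020; Calder and Drenska, 2026]. Those papers study the same second-order operator, with discounting or a fixed horizon in place of our constraint $C\ge\max$.

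## 6 Bundles of Bounded Size

**Theorem 5.** *For $1\le k\le N/2$,*
$$\frac14\ln k+\frac5{48}\le L_k(N)\le\frac14\ln k+\frac{1+\ln4}4.$$

The two sides differ by less than $1/2$, and neither depends on $N$. The required subsidy is therefore governed by the largest bundle that must stay liquid. Chen and Pennock's bounded loss for $k=1$ and the logarithmic loss for arbitrary bundles are the two ends of this range.

## 7 Conclusion

We determine the minimum loss for bundle liquidity up to an error that vanishes as $N$ grows, and show that a utility-based market maker achieves it. We find the exact value for $N=4$, and we cover every bound on bundle size up to an additive constant.

We do not obtain the exact value of $L(N)$ for $N\ge5$, nor the sharp additive constant for $1<k<\lfloor N/2\rfloor$. We have no reason to think that the exponent $1/12$ in Theorem 3 is optimal.

## Appendix: Proofs

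### A.1 Preliminaries

We normalize a cost function of finite loss by adding a constant so that $\sup_q(\max_iq_i-C(q))=0$. Then $C\ge\max$, and the loss is $C(0)$. We write $e_i$ for a unit vector and $p\circ v$ for a coordinatewise product.

**Lemma 6.** *Suppose $U:\mathbb R^N\to\mathbb R$ satisfies $U\ge\max$ and has liquidity at least $\rho$ for a family of bundles. Then some cost function has liquidity at least $\rho$ for these bundles and loss at most $U(0)$.*

*Proof.* Let $C(q)$ be the infimum of $a+\sum_l\lambda_lU(q^l)$ over real $a$ and finite convex combinations with $a\mathbf 1+\sum_l\lambda_lq^l\ge q$. This is a cost function, and $\max\le C\le U$. Shifting every $q^l$ by $\pm t\mathbf 1_S$ transfers the inequality in Definition 1 from $U$ to $C$. ∎

### A.2 Proof of Theorem 1

The function $u$ is increasing, and both pieces have value $-\frac12$ and slope $\frac12$ at $m=\frac12$. The second piece is concave. On the first piece, with $t=\sqrt m$,
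$$\frac{d}{dt}\ln u'=2(\sqrt2-t)-\frac{\sqrt2}{t(\sqrt2-t)}<0,$$
because $t(\sqrt2-t)\le\frac12$. Hence $u$ is concave.

Substitution verifies (1). In the middle case, the terms with $j\ne i$ sum to $-\frac12e^{1/2-(2+d)^2/8}$, which equals $-1-u((2-d)^2/8)$.

The function (1) is continuously differentiable, and its gradient is a probability vector. For $d<0$, its second derivative along $\mathbf 1_S$ is $p(S)(1-p(S))\le\frac14$. For $0<d<2$, we may assume $i\notin S$ by taking complements. With $\pi=\sum_{j\in S}e^{q_j}/\sum_{j\ne i}e^{q_j}$, the second derivative is
$$\frac{\pi^2}4+\frac{2-d}4\pi(1-\pi)\le\frac\pi2-\frac{\pi^2}4\le\frac14.$$
Convexity holds because $d$ is concave and $(2-d)^2$ is convex and decreasing for $d\le2$. Finally, $C^\circ\ge\max$ and $C^\circ(0)=\ln\frac N2+\frac12$. ∎

### A.3 Proof of Theorem 2

The upper bound is Theorem 1. For the lower bound, let $C$ be normalized, with liquidity $4$ for all bundles.

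**Passing to prices.** If $C$ is smooth, the form $v^\top\nabla^2C\,v$ is convex in $v$ and is unchanged by adding constants to $v$. It is therefore at most $\frac14$ on $\{0,1\}^N$ if and only if it is at most $1$ on $[-1,1]^N$. By mollification, our liquidity condition is equivalent in general to $1$-smoothness in the infinity norm.

The conjugate of a $1$-smooth convex function is $1$-strongly convex in the dual norm [Beck, 2017, Theorem 5.26]. So $R(p)=\sup_q(p\cdot q-C(q))$ is $1$-strongly convex in $\ell_1$ on the simplex $\Delta$. It satisfies $R(e_i)\le0$ and $C(0)\ge-R(\bar p)$, where $\bar p$ is uniform.

As a finite closed convex function on a polytope, $R$ is continuous. It is the uniform limit of the smooth, $1$-strongly convex functions $(1-\epsilon)^{-2}\,\mathbb E R((1-\epsilon)p+\epsilon\xi)$, where $\xi$ has a smooth density supported inside $\Delta$. We may thus assume that $R$ is smooth, with $R(e_i)\le0$ and $D^2R(p)[z]\ge\|z\|_1^2$ whenever $\sum_jz_j=0$.

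Let $h$ be the binary entropy. Put $\kappa(x)=h(x)-2x(1-x)$ for $x\ge\frac12$, and $\kappa(x)=\ln2-\frac12$ for $x\le\frac12$. The function $\kappa$ is concave, nonincreasing and $C^2$ on $[0,1)$. Define
$$F(p)=R(p)-\sum_jp_j\ln p_j-\kappa(\max_jp_j).$$
The last term, with its sign, is convex. At most one coordinate exceeds $\frac12$, so $F$ is $C^2$ on each open face. Moreover, $F(e_i)\le0$ and
$$C(0)\ge\ln\frac N2+\frac12-F(\bar p).\tag{2}$$

We use two properties of $F$.

**(a)** Let $v\in\{\pm1\}^N$, $\beta=p\cdot v$ and $z=p\circ(v-\beta\mathbf 1)$. Then $\|z\|_1=\sum_jz_j^2/p_j=1-\beta^2$, where the sum is over the support of $p$. Hence $D^2F(p)[z]\ge-\beta^2(1-\beta^2)$.

**(b)** Consider a segment $p=xe_i+(1-x)r$ with $r\in\Delta$ and $r_i=0$. Along it, $R''\ge4$, and the entropy is $h(x)$ plus an affine function. Hence $F-h(x)$ is convex on $[0,1]$, and $F''\ge0$ for $\frac12\le x<1$.

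**A maximum principle.** Let $\phi(0)=\phi'(0)=0$, with $\phi''(x)=x$ for $x<\frac12$ and $\phi''(x)=0$ for $x>\frac12$. Then $\phi(1)=\frac1{12}$ and $\phi'\le\frac18$. We claim that, for $\epsilon>0$,
$$F(p)+\sum_j\phi(p_j)+\epsilon\sum_jp_j^2$$
can attain its maximum only at a vertex.

A maximizer with some $p_i\in[\frac12,1)$ is excluded by (b). Suppose instead that all $p_j<\frac12$. Choose $S$ in the support of $p$ with $p(S)=(1+\beta)/2$ and $\beta\ge0$ as small as possible. Let $v$ be $1$ on $S$ and $-1$ elsewhere. By (a), the second derivative along $z$ is positive provided that
$$\sum_jp_j^3(v_j-\beta)^2\ge\beta^2(1-\beta^2).\tag{3}$$

To prove (3), assume $\beta>0$. Let $d$ be the total mass of the outcomes outside $S$ with $p_l<\beta$. Every $j\in S$ has $p_j\ge\beta+d$. Otherwise, adding those small outcomes one at a time gives a possibly empty set $T$ with $p_j-\beta<p(T)<p_j$, and exchanging $j$ for $T$ reduces the imbalance.

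The set $S$ has at least two elements, so $(1+\beta)/2\ge2\beta$, that is, $\beta\le\frac13$. The left side of (3) is therefore at least
$$(1-\beta)^2(\beta+d)^2\frac{1+\beta}2+(1+\beta)^2\beta^2\left(\frac{1-\beta}2-d\right)\ge\beta^2(1-\beta^2)+\beta d(1+\beta)(1-3\beta).$$
This proves (3) and the claim. Letting $\epsilon\to0$ gives
$$F(p)\le\frac1{12}-\sum_j\phi(p_j)\le\frac{1-p_i}8\qquad\text{for every }i.\tag{4}$$
By (2), $4L(N)\ge\ln\frac N2+\frac5{12}$. ∎

### A.4 Proof of Theorem 3

By (2), it suffices to prove $F(\bar p)=O((\ln N)^{-1/12})$ with an absolute constant.

For nonnegative weights $w$ with sum $|w|>0$, put $G(w)=|w|F(w/|w|)$. Let $w^{-i}$ be $w$ with coordinate $i$ set to zero. From (4), (b) and $h(x)\le2\sqrt{x(1-x)}$, we obtain
$$G(w)\le|w|-w_i,\qquad G(w)\le G(w^{-i})+2\sqrt{w_i(|w|-w_i)}.\tag{5}$$
Take $N$ large, and set $\delta=(\ln N)^{-1/6}$ and $\ell=8\ln(1/\delta)$.

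**The process.** At each time there is a set $J$ of *small* coordinates and at most one *leader* $i$. All other coordinates are zero. Initially every coordinate is small and $w=\bar p$.

Put $Z=\sum_{j\in J}w_j$ and $\alpha=\min(1,w_i/Z)$, with $\alpha=0$ if there is no leader. For independent Brownian motions $B_j$, let
$$dw_j=\sqrt{1-\alpha^2}\,w_j\,dB_j\quad(j\in J),\qquad dw_i=(1+\alpha)\,w_i\,dB_i.$$
When a small coordinate reaches $\delta$, it is *promoted* to leader, and the previous leader is set to zero. There are at most $N$ promotions. Between them, the coefficients are bounded and continuous in logarithmic coordinates, so a weak solution exists [Karatzas and Shreve, 1991, Theorem 5.4.22].

Define the clock $s(t)=\int_0^t(1-\alpha^2)\,dt'$. Orthogonal continuous martingales, each run in its own quadratic-variation time, are independent Brownian motions [ibid., Theorem 3.4.13]. So, until its promotion, $w_j(t)=X_j(s(t))$, where
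$$X_j(s)=N^{-1}e^{\tilde B_j(s)-s/2}$$
and the $\tilde B_j$ are independent Brownian motions. Let $T_j$ be the time at which $X_j$ reaches $\delta$. Then $\Pr(T_j<\infty)=1/(N\delta)$.

Stop at the first time $\tau$ at which one of the following occurs:

1. $Z\le\sqrt\delta$.
2. $Z\ge2$.
3. A promotion is due within clock time $\ell$ of the previous one. In this case we do not perform it.

The time $\tau$ is almost surely finite. If the process ran forever with an unbounded clock, $Z$ would tend to zero. A bounded clock would require a final leader, whose weight tends to zero because its volatility is at least $1$. Then $\alpha\to0$, which makes the clock unbounded.

**The drift.** Put $p=w/|w|$ and $Q(v)=D^2F(p)[p\circ(v-(p\cdot v)\mathbf 1)]$. This quadratic form is unchanged by adding constants to $v$. By homogeneity and Itô's formula, the drift of $G(w)$ is
$$\frac{|w|}2\Big[(1+\alpha)^2Q(e_i)+(1-\alpha^2)\sum_{j\in J}Q(e_j)\Big],$$
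with the first term absent if there is no leader.

If $\alpha=1$, then $p_i\ge\frac12$ and the drift is nonnegative by (b). If $\alpha<1$, set $v_i=1$ and let the $v_j$, $j\in J$, be independent signs with mean $-\alpha$. Expanding $Q(v+\alpha\mathbf 1)$ shows that the bracket equals $\mathbb EQ(v)$. The variable $p\cdot v$ has mean zero and variance $(1-\alpha^2)\sum_Jp_j^2$. By (a), the drift before $\tau$ is thus at least
$$-\frac{1-\alpha^2}{2\sqrt\delta}\sum_{j\in J}w_j^2.$$

Let $I_t$ be the integral up to $t\wedge\tau$ of the absolute value of this bound. Let $K_t$ be the sum of $3\sqrt{w_i}$ over the leaders removed by time $t\wedge\tau$, evaluated just before removal. By (5), $G(w_{t\wedge\tau})+I_t+K_t$ is a local submartingale, and $G(w_{t\wedge\tau})\le Z\le2$.

**Four estimates.** First, $X_j^2-\int X_j^2\,ds$ is a martingale and $\mathbb EX_j(s\wedge T_j)^2\le\delta/N$. Hence $\mathbb EI_\tau\le\sqrt\delta/2$.

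Second, $\sum_jX_j(s\wedge T_j)$ dominates $Z$. It is a martingale with mean $1$ and variance at most $\delta$. By Doob's inequality, the second stopping condition has probability at most $\delta$.

Third, while $i$ leads, $\sqrt{w_i}\,e^{(s-T_i)/8}$ is a supermartingale starting at $\sqrt\delta$. Each removal occurs more than $\ell$ clock units after that leader's promotion. Hence
$$\mathbb EK_\tau\le N\cdot\frac1{N\delta}\cdot3\sqrt\delta\,e^{-\ell/8}=3\sqrt\delta.$$

Fourth, with $a=\ln(N\delta)$, the density of $T_j$ on $(0,\infty)$ is
$$\frac1{N\delta}\cdot\frac a{\sqrt{2\pi s^3}}\exp\left(-\frac{(a-s/2)^2}{2s}\right).$$
For $a\ge12$ this is at most $1/(N\delta\sqrt a)$. The bound is immediate for $s\ge a$. For $s\le a$, it follows because $s^{-3/2}e^{-a^2/(8s)}$ is increasing there. A union bound over pairs shows that the third stopping condition has probability at most $\ell/(\delta^2\sqrt a)$.

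The local submartingale is bounded above by the integrable variable $2+I_\tau+K_\tau$. Localization and Fatou's lemma now give
$$F(\bar p)\le\sqrt\delta+2\delta+\frac{2\ell}{\delta^2\sqrt a}+\frac{\sqrt\delta}2+3\sqrt\delta=O\!\left((\ln N)^{-1/12}\right).\qquad∎$$

### A.5 Proof of Theorem 4

Here $\rho=1$, and $\lambda$ denotes the claimed value of $L(4)$.

**Step 1: functions of one variable.** Define
$$f(\sigma)=\sum_{n\ge0}f_n\sigma^n,\qquad f_0=\frac2{15},\qquad f_n=\frac{(n+1)^2}{n(2n+5)}f_{n-1},\qquad g(\sigma)=\frac23-2\int_0^\sigma f.$$
Comparing coefficients gives
$$\sigma(2-\sigma)f=\tfrac12(3-\sigma)g-(1-\sigma).\tag{6}$$
Since $f=-g'/2$, this is a linear differential equation for $g$. With $\sigma=1-\cos\varphi$, it integrates to
$$\sigma\tan(\varphi/2)\,g=4\varphi-2\sin\varphi-4\tan(\varphi/2).$$
Hence $g(\frac13)=\frac12+\frac{5\theta}6$, and (6) gives $f(\frac13)=2\theta$.

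The ratio $\sigma f'/f$ is the mean of $n$ under the weights $f_n\sigma^n$, so it increases with $\sigma$. Since $f_n\le f_{n-1}$, we have $\sigma f'\le\sigma(\sigma f'+f)$. The ratio is therefore at most $\frac12$ for $\sigma\le\frac13$.

Now make $\sigma$ a function of $b\ge0$. Put $\sigma=\frac12-\frac b{6\theta}$ on $[0,\theta]$, and continue by $\sigma'=-\sigma/f(\sigma)$. Let $j=-\sigma'$ and $\gamma=\sigma/j$. Both are positive and continuous, and $\gamma=3\theta-b$ on $[0,\theta]$.

For $b>\theta$, we have $\gamma=f(\sigma)$ and $\gamma'=-\sigma f'/f$. Thus $-\frac12\le\gamma'\le0$ and $\gamma''\ge0$. Also $j'=-(j/\gamma)(1+\gamma')<0$, and
$$(\ln|j'|)'=-\frac1\gamma-\frac{2\gamma'}\gamma+\frac{\gamma''}{1+\gamma'}\ge-\frac1\gamma.$$
For $b<\theta$, $j$ is constant. So for all $b\ne\theta$,
$$-j/\gamma\le j'\le0,\qquad j''\le-j'/\gamma.\tag{7}$$

Finally, define $A(b)$ and $B(b)$ by
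$$A'=2\sigma,\quad A(0)=\tfrac12,\qquad B'=3A-2,\quad B(0)=\lambda.$$
Then $A=g(\sigma)$ for $b\ge\theta$.

**Step 2: the function near the origin.** On $q_1\ge q_2\ge q_3\ge q_4$, put
$$y=q_1-q_2,\quad m=q_2-q_3,\quad z=q_3-q_4,\quad b=(y+z)/2.$$
Define $V=q_1+W$, where
$$W(y,m,b)=\tfrac12(y^2+m^2)+(\tfrac12-\sigma)ym-Ay-(1-A)m+B.$$
For $b\le\theta$, put $a=b+m$ and $c=y-b$. Then $V$ is a symmetric polynomial in $q$:
$$V=\tfrac14\sum_iq_i+\lambda+\tfrac12(a^2+b^2+c^2)+\frac{abc}{6\theta}.\tag{8}$$

In the coordinates $(y,m,b)$, the directions $e_1,\dots,e_4$ are $(1,0,\frac12)$, $(-1,1,-\frac12)$, $(0,-1,\frac12)$ and $(0,0,-\frac12)$. Differentiation gives
$$P:=\partial_1V-1=(1-\sigma)y+\tfrac12(1+jy)m-1+\tfrac12A,$$
$$\partial_1V=\partial_2V\ \text{ on }y=0,\qquad\partial_2V=\partial_3V\ \text{ on }m=0.\tag{9}$$

Write $V_S$ for the second derivative along $\mathbf 1_S$, and put $n=j'ym\le0$. Up to complements there are seven nontrivial bundles, and
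$$\begin{aligned}V_1&=1+\tfrac12(j(y+m)-\sigma)+\tfrac n4,&V_2&=V_1-jy,\\ V_3&=1-\tfrac12(j(y+m)+\sigma)+\tfrac n4,&V_4&=\tfrac12(j(y-m)+3\sigma)+\tfrac n4,\\ V_{12}&=V_{14}=1,&V_{13}&=1+n.\end{aligned}$$

Let $Y(z)$ be the unique solution of $y=\gamma((y+z)/2)$. It is Lipschitz, $Y(0)=2\theta$, and $b>\theta$ at $y=Y(z)$ when $z>0$. The condition $y\le Y(z)$ is equivalent to $jy\le\sigma$. Under this condition, $V_2\le V_1$, and the other five second derivatives are at most $1$.

**Step 3: the global function.** Put
$$\Omega(q,t)=V(q-te_1)+t\,\partial_1V(q-te_1)+\tfrac12t^2,$$
$$U(q)=\min\{\Omega(q,t):t\ge0,\ 0\le y-t\le Y(z)\}.$$
Extend $U$ symmetrically to $\mathbb R^4$. It is continuous, and $U(0)=\lambda$.

Call $q-te_1$ the *base point*, and write $y^*=y-t$. Below, $V_S$, $W$ and $P$ are evaluated at the base point. We have $\partial_t\Omega=t(1-V_1)$. On $m=0$, it follows that $y^*=\min(y,Y(z))$ is optimal.

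Suppose $y,m>0$. At $y^*=Y(z)$, (7) gives $V_1-1\ge jm/4>0$, so every minimizer has $y^*<Y(z)$. The only discontinuity of $V_1$ is a strict downward jump at $b=\theta$ when $y^*m>0$. A minimizer therefore falls into one of three cases:

- **I.** $t=0$ and $V_1\le1$. If $b=\theta$, this holds for both one-sided values.
- **II.** $t>0$, $y^*>0$, $V_1=1$, and the base point has $b\ne\theta$.
- **III.** $t>0$, $y^*=0$ and $V_1\ge1$.

**Step 4: $U\ge\max$.** By continuity, assume $y,m>0$. Put $E=2W-P^2$. Since $U-q_1=W+tP+t^2/2\ge E/2$, it suffices to show that $E\ge0$ at the base point, or that $W\ge0$ in Case I. In this step, $y$ and $b$ refer to the base point.

*Suppose $b\ge\theta$.* On $m=0$, (6) gives
$$E=\sigma(2-\sigma)(\gamma-y)^2+E_0(b)$$
for some function $E_0$. At $y=\gamma$, both $\partial_yE$ and $\partial_1E=2P(1-V_1)$ vanish. Hence $E_0$ is constant. Moreover,
$$E_0(\theta)=2\left(\lambda-\tfrac\theta2+\tfrac43\theta^2\right)-\left(\tfrac34-\tfrac{5\theta}{12}\right)^2-\tfrac{20}9\theta^2=0.$$
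So $E=e^2$ on $m=0$, where $e=\sqrt{\sigma(2-\sigma)}\,(\gamma-y)$.

By (9), $2\partial_mW=(\partial_y+\partial_b)W$ on $m=0$. Differentiating along $e_1$ gives the same identity for $P$, and hence for $E$. As $E$ is quadratic in $m$,
$$E=e^2+m\,e\,(\partial_y+\partial_b)e+\left(1-\tfrac14(1+jy)^2\right)m^2.$$
For $0\le y\le\gamma$ we have $jy\le\sigma\le\frac13$, and
$$|(\partial_y+\partial_b)e|=\sqrt{\sigma(2-\sigma)}\left(1-\gamma'+\frac{(1-\sigma)(\gamma-y)}{(2-\sigma)\gamma}\right)\le\frac{2\sqrt5}3.$$
Thus $E\ge(e-\sqrt5\,m/3)^2\ge0$.

*Suppose $b<\theta$.* Here $|c|\le b$, and $V_1-1$ has the sign of $a+b+c-3\theta$.

In Case I, (8) gives $W\ge\lambda-3\theta/2>0$.

If $a+b+c=3\theta$, as in Case II, put $(a',b',c')=(a-\theta,b-\theta,c-\theta)$. Then $b',c'\le0\le a'\le2\theta$, and $r^2:=a'^2+b'^2+c'^2\le8\theta^2$. With $D=\frac34-\frac74\theta$, formula (8) gives
$$W=\frac{D^2}2+\frac{5r^2}{12}+\frac{a'b'c'}{6\theta},\qquad P=-D-\frac{r^2}{24\theta}.$$
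Since $D<8\theta$,
$$E\ge r^2\left(\frac56-\frac D{12\theta}-\frac1{72}\right)\ge0.$$

In Case III, $y=0$ and $m\ge3\theta-b$. On this range,
$$\partial_mE=\tfrac32(m+A)-1\ge\tfrac{17}4\theta-\tfrac14>0.$$
The preceding calculation applies at $m=3\theta-b$, so again $E\ge0$.

**Step 5: liquidity.** First take $q$ with distinct coordinates, and let $t$ be a minimizer. We bound $U(q+\epsilon\mathbf 1_S)$ from above by $\Omega(q+\epsilon\mathbf 1_S,t+\mu\epsilon)$, with equality at $\epsilon=0$. The second derivative of this bound at $\epsilon=0$ is
$$V_S+\mu^2(1-V_1)+t\,D^2P[\mathbf 1_S-\mu e_1].\tag{10}$$
In each case we choose an admissible $\mu$ that makes (10) at most $1$.

In Case I, take $\mu=0$. The bound is $V$, which is $C^1$ with all one-sided values $V_S\le1$.

In Case II, all $V_S\le1$ and the middle term vanishes. Choose $\mu$ so that $\mathbf 1_S-\mu e_1$ is $0$ or $e_1+e_i$ with $i\ne1$. Then $D^2P[e_1+e_i]=\partial_1V_{1i}$. This is zero for $i=2,4$. For $i=3$ it equals $j'm+\frac12j''y^*m$, which is nonpositive by (7) and $y^*\le\gamma$.

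In Case III, choose $\mu$ to keep $y^*=0$. On that set $W$ and $P$ are $C^2$, and $P=\frac m2-1+\frac A2$ is concave. For $S=\{1\}$ or $\{2\}$, we have $\mu^2=1$ and $V_S=V_1$, so the first two terms sum to $1$. For the other bundles, $V_S\le1$ and the middle term is nonpositive.

A continuous function whose upper symmetric second derivative is everywhere nonpositive is concave. Hence $U(q+\epsilon\mathbf 1_S)-\epsilon^2/2$ is concave on every segment that avoids ties.

A generic line meets ties at finitely many points, with one tied pair at each. We show that at such a point $U$ has an upper bound in the ordered sector that touches it, is differentiable there, and has equal derivatives in the tied coordinates.

- On $y=0$, use $V$ and (9).
- On $z=0$, the base point has $b<\theta$. Keep $t$ fixed in Cases I and II, and keep $y^*=0$ in Case III. By (8), the bound is symmetric in $q_3$ and $q_4$.
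- On $m=0$, use $t=\max(0,y-Y(z))$, which is a Lipschitz function of $q$. Since $\partial_t\Omega=0$ at the point, this bound agrees to first order with $\Omega$ at fixed $t$. Equation (9) and its derivative along $e_1$ give $\partial_2\Omega=\partial_3\Omega$.

By symmetry, the same linear function bounds $U$ to first order on both sides of the tie. So the slope along the line cannot jump upward. Concavity thus holds on generic lines, and by continuity on all lines. Lemma 6 gives $L(4)\le\lambda$.

**Step 6: the lower bound.** Let $C$ be a normalized cost function with liquidity $1$ for all bundles. Average it over permutations, and mollify it with a symmetric, centered kernel. Rescale it to slightly higher liquidity, and add a small multiple of $\sum_{i<l}(q_i-q_l)^2$. This changes $C(0)$ arbitrarily little. The resulting function $\tilde C\ge\max$ is smooth and symmetric, and its second derivatives along all bundles are strictly less than $1$. Also $\tilde C-\max$ tends to infinity with the gaps between coordinates.

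On the quadrant $m=0$, $y,z\ge0$, define
$$U_0=\begin{cases}V,&y\le Y(z),\\ q_1+\frac12\max(0,s(z)-y)^2,&y\ge Y(z).\end{cases}$$
Here $s(z)=Y(z)-P$, with $P$ evaluated at $y=Y(z)$. At that point $P<0$, $E=0$ and $V_1=1$. Hence $s(z)>Y(z)$, and the two pieces agree to second order in $y$. The function $U_0-q_1$ is continuous and bounded, so $\tilde C-U_0$ attains its minimum on the quadrant.

The minimum cannot occur where $Y(z)\le y<s(z)$, because the second derivative along $e_1$ is negative there. It cannot occur at an interior point with $y<Y(z)$, because the second derivative along $e_1+e_4$ is negative there.

Consider a boundary point with $y<Y(z)$, other than the origin. Three coordinates are tied, and by (8) and (9) each of $\tilde C$ and $V$ has equal derivatives in them. Both gradients sum to $1$. At a minimum, the derivatives along the boundary also agree, so the two gradients are equal. One of the directions $\pm(e_1+e_4)$ enters the quadrant and decreases $\tilde C-V$, a contradiction.

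At the origin, symmetry makes the gradients equal and makes both Hessians multiples of the projection onto $\mathbf 1^\perp$. The multiple for $\tilde C$ is smaller, so the origin is not a minimum either.

The minimum therefore has $y\ge s(z)$, where $\tilde C-U_0=\tilde C-q_1\ge0$. Thus $\tilde C(0)\ge U_0(0)=\lambda$. ∎

### A.6 Proof of Theorem 5

For the lower bound, take a normalized cost function and send all but $2k$ coordinates to $-\infty$. The decreasing limit is a cost function on $2k$ outcomes with no greater loss. It keeps the liquidity of bundles of size at most $k$, and hence of all bundles. So $L_k(N)\ge L(2k)$, and Theorem 2 applies.

For the upper bound, take $\rho=4$. Let $\psi(x)=e^x-1-x$ for $x\ge0$ and $\psi(x)=0$ for $x\le0$. Define $\omega\ge0$ and $U$ by
$$\sum_i\psi(q_i)=4k\,\psi(\omega),\qquad U(q)=\omega+e^{-\omega}+\ln(4k).$$
Then $U=\Lambda(\sum_i\psi(q_i))$, where
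$$\Lambda'=\frac{e^{-\omega}}{4k},\qquad\Lambda''=-\frac{(\Lambda')^2}{1-e^{-\omega}}.$$

The function $U$ is $C^1$, and it is piecewise $C^2$ on lines. For $|S|\le k$, put $\pi=\Lambda'\sum_{i\in S}\psi'(q_i)$. Since $\psi''\le\psi'+1$, the second derivative of $U$ along $\mathbf 1_S$, where $\omega>0$, is at most
$$\pi-\frac{\pi^2}{1-e^{-\omega}}+k\Lambda'\le\frac{1-e^{-\omega}}4+\frac{e^{-\omega}}4=\frac14.$$
Where $\omega=0$, $U$ is constant. So $U$ has liquidity at least $4$ for $S$.

Using $e^{e^{-\omega}}\ge1+e^{-\omega}$, we also have
$$\psi(U)\ge4k(e^\omega+1)-2-\omega-\ln(4k)\ge4k\,\psi(\omega)\ge\psi(\max_iq_i).$$
As $U>0$, it follows that $U\ge\max$. Since $U(0)=1+\ln(4k)$, Lemma 6 gives $4L_k(N)\le1+\ln(4k)$. ∎
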